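\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{LGP}{Lokal-global-Prinzip}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem*{Example}{Example}
\newcommand{\setm}{\smallsetminus}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}
\title{Convexity of Momentum Maps:\\ A Short Proof of the Lokal-global-Prinzip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.} We give a short proof of the
Local-to-Global-Principle of Rump and Santoso for locally convex maps
$f\colon X\to Y$ into geodesic manifolds. Restricting the map over a compact
convex set at the outset makes their regularity and star-finiteness hypotheses
unnecessary. We also correct a point in the foundations. The axiom from which
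they infer that the quotient $X^f$ is Hausdorff holds, in the form they use,
only for discrete $Y$. Our proof also covers the weaker form that holds in
$\R^n$. There the Hausdorff property of $X^f$ has to be assumed, as the map
$z\mapsto z^2$ on a square shows.}

\section*{Introduction}

By the theorem of Atiyah \cite{At} and Guillemin--Sternberg \cite{GS}, the
momentum map of a torus action on a compact connected symplectic manifold has
convex image. Condevaux, Dazord, and Molino \cite{CDM} derived this from local
properties of the map, and Hilgert, Neeb, and Plank \cite{HNP} stated the
topological step as a ``Lokal-global-Prinzip'' for proper maps. Birtea, Ortega,
and Ratiu \cite{BOR1,BOR2} treated closed maps and length spaces as targets.
Bjorndahl and Karshon \cite{BK} gave an elementary proof for proper maps to
$\R^n$. These arguments minimize length.

Rump and Santoso \cite{RS} (see also \cite{RS0}) replaced the metric by an
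axiomatic convexity structure. They factor a locally convex map as
$$f\colon X\stackrel{q}{\longrightarrow}X^f
\stackrel{f^{\#}}{\longrightarrow}Y.$$
Their main result (\cite{RS}, Theorem~3) says that $f(X)$ contains a geodesic
between any two of its points if $X$ is connected, $f^{\#}$ is closed, and $Y$
is a geodesic $q$-manifold, that is, a geodesic manifold whose charts are
regular and ``star-finite''. Using stars and Ramsey's Theorem, they show that
$f^{\#}$ has finite fibers. They then lift the whole structure of $Y$ to $X^f$
and straighten a line path in $X^f$. We know of no other proof in this
generality.

We take the steps in a different order. Two given points of $X^f$ lie in one
component $D$ of the preimage of a compact convex set, and only the fibers in
$D$ matter. An infinite fiber in $D$ would produce an infinite closed discrete
subset of that compact set. So $D$ is compact, and a minimal convex
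subcontinuum of $D$ through the two points is a geodesic. This needs no stars,
Ramsey's Theorem, ordering of segments, line paths, or lifting of the axioms,
and the conditions denoted by ``$q$'' drop out of the statement.

One point needs care. Axiom (G2) for geodesic manifolds concerns maps with
compact domain. We write (G2) for the version with compact Hausdorff domains,
and (G2$^*$) for the stronger version with all quasi-compact domains. We
require only (G2) of a geodesic manifold, and prove the following.

\begin{LGP}
Let $X$ be connected, $Y$ a geodesic manifold, and $f\colon X\to Y$ a locally
convex map with $f^{\#}$ closed. If $Y$ satisfies {\rm(G2$^*$)} or, more
generally, if $X^f$ is Hausdorff, then any two points of $f(X)$ are joined by a
geodesic in $f(X)$.
\end{LGP}

The proof in \cite{RS} uses (G2$^*$). It applies the axiom to a non-Hausdorff
space (\cite{RS}, Proposition~9) in order to conclude that $X^f$ is Hausdorff.
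So the statement above contains their theorem in full. However, (G2$^*$) forces
$Y$ to be discrete (Lemma~\ref{l3}), and the intended examples, such as $\R^n$,
satisfy only (G2). If one reads the axiom as (G2) and assumes nothing about
$X^f$, the theorem is false, already for $Y=\R^2$ (see the Example in
Section~\ref{s4}). The substance therefore lies in the case where $X^f$ is
Hausdorff and $Y$ satisfies (G2).

The definitions, the factorization, and the use of Zorn's Lemma are taken from
\cite{RS}. So are the statements of Lemma~\ref{l1} and Proposition~\ref{p1},
whose proofs we shorten, and the doubled segment in Lemma~\ref{l3}. The
selection of a closed discrete set in Proposition~\ref{p2} is the device of
Va\u{\i}n\v{s}te\u{\i}n \cite{Va} and Michael \cite{Mi}, forms of which are used
in \cite{BOR1,RS}. No result of these papers is assumed in our proof.

\section{Convexity spaces}

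Maps are continuous, and compact spaces are Hausdorff. We use the following
textbook facts (see \cite{Wi}, 26.15 and 28.2, and \cite{En}, 6.1.23 and
3.7.2).
\begin{enumerate}
\item[(T1)] Given an open covering of a connected space, any two points are
linked by a finite chain of its members in which consecutive members meet.
\item[(T2)] Points in different components of a compact space are separated by
a partition into two closed sets.
\item[(T3)] A nested family of closed connected subsets of a compact space has
connected intersection.
\item[(T4)] A Hausdorff space is compact if it admits a closed map with finite
fibers onto a compact space.
\end{enumerate}

\begin{Definition}
A {\em convexity space} is a Hausdorff space $V$ in which a {\em segment}
$C_V(x,y)\subset V$ is assigned to all $x,y\in V$, subject to the axioms below.
Here a set is {\em convex} if it contains the segment between any two of its
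points.
\begin{enumerate}
\item[(C0)] An open set that contains $C_V(x,y)$ contains $C_V(x',y')$ for all
$(x',y')$ near $(x,y)$.
\item[(C1)] Segments are convex.
\item[(C2)] $C_V(x,y)$ is a minimal connected set containing $x$ and $y$.
\item[(C3)] The convex open sets form a basis.
\end{enumerate}
A {\em local convexity structure} on a space $Y$ is an open covering by
convexity spaces, called {\em charts}, such that convex open subspaces of
charts are again charts. A set $A\subset Y$ is {\em convex} if $A\cap V$ is
convex in $V$ for each chart $V$.
\end{Definition}

From now on, $Y$ is a Hausdorff space with such a structure. Intersections of
convex sets are convex, so every $F\subset Y$ has a convex hull $C(F)$. Convex
subsets of a chart are connected. Hence the components of a convex set in $Y$
are convex.

\begin{lem}\label{l1}
If $A\subset Y$ is convex, then so is $\overline A$.
\end{lem}

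\begin{proof}
Since charts are open, we may assume that $Y$ is a single convexity space $V$.
Let $x,y\in\overline A$ and $S:=C_V(x,y)$. Any covering of $S$ by relatively
open convex sets contains a finite chain from $x$ to $y$. Its union is
connected, hence equals $S$. By (C3), $S$ is compact.

Suppose that $x$ and $y$ lie in different components of $S\cap\overline A$. By
(T2), this compact set is covered by disjoint open sets $G\ni x$ and $H\ni y$ of
$V$. The open set $G\cup H\cup(V\setm\overline A)$ contains $S$. By (C0), it
contains $C_V(x',y')$ for some $x'\in A\cap G$ and $y'\in A\cap H$. This segment
lies in $A$, so $G$ and $H$ disconnect it, a contradiction. Thus one component
of $S\cap\overline A$ contains $x$ and $y$, and by (C2) it is all of $S$.
\end{proof}

\section{Local openness onto the image}

\begin{Definition}
A map $f\colon X\to Y$ is {\em locally convex} if $X$ is covered by open sets
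$U$ such that $f\colon U\to f(U)$ is open and $f(U)$ is a convex subset of a
chart. We call such a set $U$ a {\em sheet} if $f$ is also injective on it. A
map is {\em \'etale} if it is closed and its domain is connected and covered by
sheets.
\end{Definition}

Let $f$ be locally convex. For $x\in X$, let $\mathcal F_x$ be the filter on $Y$
generated by the images of the neighbourhoods of $x$. The quotient
$q\colon X\to X^f$ identifies $x$ with $x'$ when $f(x)=f(x')$ and
$\mathcal F_x=\mathcal F_{x'}$. The map $f^{\#}$ is defined by $f=f^{\#}q$.

\begin{prop}\label{p1}
If $X$ is connected, $f\colon X\to Y$ is locally convex, and $f^{\#}$ is closed,
then $f^{\#}$ is \'etale.
\end{prop}

\begin{proof}
The open sets $U$ for which $f\colon U\to f(U)$ is open form a basis of $X$. Let
$U\ni x$ and $U'\ni x'$ be two of them. The filter $\mathcal F_x$ is generated
by the sets $f(U)\cap N$ with $N\ni f(x)$ open. So $q(x)=q(x')$ if and only if
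\begin{equation}\label{e1}
f(x)=f(x')\in N\quad\text{and}\quad f(U)\cap N=f(U')\cap N
\end{equation}
for some open $N\subset Y$. In that case, the same $N$ shows that
$q(U'\cap f^{-1}(N))\subset q(U)$. Hence $q^{-1}q(U)$ is open, and so $q$ is an
open map. Taking $U'=U$ in (\ref{e1}), we see that $f^{\#}$ is injective on
$q(U)$. It sends an open set $O\subset q(U)$ to $f(U\cap q^{-1}(O))$, which is
open in $f(U)$. Thus $q(U)$ is a sheet whenever $f(U)$ is convex in a chart.
These sheets cover the connected space $X^f$.
\end{proof}

\section{Geodesic manifolds}

Let $e\colon E\to Y$ be \'etale. We call $A\subset E$ {\em $e$-convex} if
$e(U\cap A)$ is convex for every sheet $U$. The map $e$ is {\em generated} by
$a,b\in E$ if the only closed connected $e$-convex set containing $a$ and $b$ is
$E$ itself.

Since $e$ is injective on sheets, intersections of $e$-convex sets are
$e$-convex. If $A$ is closed, connected, and $e$-convex, then the sets $U\cap A$
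are sheets of $e|_A$. Hence
\begin{equation}\label{e2}
\text{$e|_A$ is \'etale, and every $e|_A$-convex set is $e$-convex.}
\end{equation}

\begin{Definition}
A {\em geodesic} from $e(a)$ to $e(b)$ is an \'etale map $e\colon E\to Y$ with
compact domain which is generated by $a,b$. The space $Y$ is a {\em geodesic
manifold} if it has the following two properties.
\begin{enumerate}
\item[(G1)] $\overline{C(F)}$ is compact whenever $F\subset Y$ is finite.
\item[(G2)] If $E$ is compact and $e\colon E\to Y$ is \'etale and generated by
$a,b$, then no proper connected subset of $E$ contains $a$ and $b$.
\end{enumerate}
By (G2$^*$) we mean (G2) for all quasi-compact $E$. A set $A\subset Y$ is {\em
weakly convex} if any two of its points are joined by a geodesic with image in
$A$.
\end{Definition}

By (G2), every point other than $a,b$ disconnects the domain of a geodesic. So
this domain is a point or a linearly ordered continuum from $a$ to $b$
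(\cite{Wi}, \S28), and geodesics are arcs, possibly with self-intersections.

The next lemma shows that the charts of a geodesic manifold are compatible.

\begin{lem}\label{l2}
In a geodesic manifold $Y$, every convex subset of a chart is convex in $Y$.
\end{lem}

\begin{proof}
It suffices to show that $C_V(x,y)$ does not depend on the chart $V\ni x,y$. By
Lemma~\ref{l1}, $M:=\overline{C(\{x,y\})}$ is the smallest closed convex set
containing $x$ and $y$. It is compact by (G1). It is connected, since the
component containing $C_V(x,y)$ is closed and convex. The intersections of $M$
with charts are sheets of the inclusion $i\colon M\to Y$. So $i$ is \'etale, and
$i$-convex sets are convex. Thus $i$ is generated by $x,y$, and (G2) gives
$C_V(x,y)=M$.
\end{proof}

The stronger axiom enters only through the following lemma.

\begin{lem}\label{l3}
If a geodesic manifold $Y$ satisfies {\rm(G2$^*$)}, then the domain of every
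\'etale map into $Y$ is Hausdorff. In fact, $Y$ and all these domains are
discrete.
\end{lem}

\begin{proof}
Suppose that a chart $V$ contains points $x\ne y$. Glue two copies of the compact
segment $S:=C_V(x,y)$ along $S\setm\{x\}$. The resulting space $E$ is connected
and quasi-compact. The projection $e\colon E\to Y$ is closed and has the two
copies as sheets. The first copy is dense, and it lies in every $e$-convex set
that contains its end points. So these two points generate $e$. But the first
copy is a proper connected subset of $E$, contrary to (G2$^*$). Hence charts,
and therefore sheets, have at most one point.
\end{proof}

\section{The Lokal-global-Prinzip}\label{s4}

In this section, $Y$ is a geodesic manifold.

\begin{prop}\label{p2}
Let $e\colon E\to Y$ be \'etale with $E$ Hausdorff. If $e(E)$ is compact, then
$E$ is compact.
\end{prop}

\begin{proof}
By (T4), it is enough to show that each fiber $e^{-1}(y)$ is finite. Choose a
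sheet $U_x\ni x$ for every $x\in e^{-1}(y)$. For $x\ne x'$, the set
$B:=e(U_x)\cap e(U_{x'})$ is convex in a chart by Lemma~\ref{l2}, hence
connected. The two local inverses $B\to E$ of $e$ agree exactly on
$e(U_x\cap U_{x'})$. This set is open in $B$, it is closed in $B$ because $E$ is
Hausdorff, and it misses $y$. So it is empty, and the $U_x$ are pairwise
disjoint.

The closed set $e(E\setm\bigcup U_x)$ misses $y$. Hence $y$ has a closed
neighbourhood $N$ in the compact space $e(E)$ with
$e^{-1}(N)\subset\bigcup U_x$.

Suppose that the fiber contains distinct points $x_1,x_2,\dots$ As $E$ is
connected and Hausdorff, each neighbourhood $U_{x_n}\cap e^{-1}(N)$ of $x_n$ is
infinite, and $e$ is injective on it. So we can successively choose
$z_n\in U_{x_n}\cap e^{-1}(N)$ with distinct images $e(z_n)$. The sets $U_x$ and
$E\setm e^{-1}(N)$ form an open covering of $E$, and each contains at most one
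$z_n$. Thus every subset of $\{z_1,z_2,\dots\}$ is closed. Since $e$ is closed,
the points $e(z_n)$ form an infinite closed discrete subset of the compact space
$e(E)$, which is impossible.
\end{proof}

\begin{thm}\label{t1}
Let $e\colon E\to Y$ be \'etale with $E$ Hausdorff, and let $a,b\in E$. Then $e$
restricts to a geodesic generated by $a,b$. In particular, $e(E)$ is weakly
convex.
\end{thm}

\begin{proof}
By (T1), there are points $a=a_0,a_1,\dots,a_n=b$ such that any two consecutive
ones lie in a common sheet. The set
$$K:=\overline{C(\{e(a_0),\dots,e(a_n)\})}$$
is compact and convex by (G1) and Lemma~\ref{l1}. Put $P:=e^{-1}(K)$. For each
sheet $U$, the set $U\cap P$ is homeomorphic to the convex subset $e(U)\cap K$
of a chart, so it is connected. Hence all $a_i$ lie in one component $D$ of $P$,
and each $U\cap D$ is either empty or equal to $U\cap P$. Thus $D$ is closed,
connected, and, by Lemma~\ref{l2}, $e$-convex. By (\ref{e2}), $e|_D$ is \'etale.
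Its image is closed in $K$, so $D$ is compact by Proposition~\ref{p2}.

Consider the closed connected $e$-convex subsets of $D$ that contain $a$ and
$b$. By (T3), the intersection of a nested family of them is again such a set.
So Zorn's Lemma gives a minimal one, $M$. It is compact, and by (\ref{e2}) and
minimality, $e|_M$ is \'etale and generated by $a,b$.
\end{proof}

The main result follows at once.

\begin{thm}\label{t2}
Let $X$ be connected, $Y$ a geodesic manifold, and $f\colon X\to Y$ a locally
convex map with $f^{\#}$ closed. If $Y$ satisfies {\rm(G2$^*$)} or, more
generally, if $X^f$ is Hausdorff, then $f(X)$ is weakly convex.
\end{thm}

\begin{proof}
By Proposition~\ref{p1}, $f^{\#}$ is \'etale. Its domain is Hausdorff by
Lemma~\ref{l3} or by assumption, and its image is $f(X)$. Apply
Theorem~\ref{t1}.
\end{proof}

The proof is now complete. The following example shows that the last hypothesis
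of Theorem~\ref{t2} cannot be omitted, even for a compact space $X$ and a
geodesic $q$-manifold $Y$.

\begin{Example}
Let $Y=\CC$ with the usual segments. Then (G1) is clear, and the charts, being
metrizable, are regular and star-finite (\cite{RS}, Proposition~4). For (G2), we
use the following theorem (\cite{BK}, Section~3). A proper map from a connected
Hausdorff space to $\R^n$ has convex image and connected fibers if every point
has an open neighbourhood which is mapped openly onto its image, and in which
any two points are joined by a path mapped weakly monotonically onto a segment.
Thus an \'etale map $e\colon E\to\CC$ with $E$ compact embeds $E$ as a convex
set. If $e$ is generated by $a,b$, this set must be the segment from $e(a)$ to
$e(b)$. So (G2) holds, and weakly convex sets in $\CC$ are convex.

Now take
$$X:=\{s+it\mid -1\le s,t\le 2\},\qquad f(z):=z^2 .$$
As $X$ is compact, $f^{\#}$ is closed. On the interior of $X$, the map $f$ is
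open, hence locally convex. Near a boundary point, $w=z^2$ is a local
coordinate, and $X$ is given by one or two inequalities of the form $s^2\le c$
or $t^2\le c$. Since
$$2s^2=|w|+\operatorname{Re}w,\qquad 2t^2=|w|-\operatorname{Re}w$$
are convex functions of $w$, the map $f$ is locally convex there as well.

However, $f(X)$ is not convex. It contains $f(2-i)=3-4i$ and $f(-1+2i)=-3-4i$,
while the square roots $\pm\sqrt2\,(1-i)$ of their midpoint $-4i$ lie outside
$X$. One also sees directly that $X^f$ is not Hausdorff: $q(s)=q(-s)$ for
$0<s<1$, but $q(1)\ne q(-1)$.
\end{Example}

\noindent{\bf Remarks. 1.} The inclusion of a closed connected locally convex
subset of $Y$ is \'etale with Hausdorff domain. So Theorem~\ref{t1} shows, with
no further hypothesis, that such a subset is weakly convex. This is the
Corollary to Theorem~3 of \cite{RS}, which for locally convex vector spaces is
Klee's Theorem \cite{Kl}.

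\smallskip
{\bf 2.} Theorem~\ref{t1} also covers the classical hypotheses of
\cite{BOR1,BOR2}. Let $X$ be connected and normal. Let $f$ be closed, locally
convex, and locally fiber connected, which means that $X$ has a basis of open
sets meeting at most one component of each fiber. Write $f=\widetilde f\pi$,
where $\pi\colon X\to\widetilde X$ collapses the components of the fibers. By
Benoist's Lemma (\cite{Be}, Lemma~3.7), $\pi$ is open for every locally fiber
connected map that is locally open onto its image. Hence $\widetilde f$ is
\'etale. A component of a fiber and the rest of that fiber are closed, so they
have disjoint open neighbourhoods $G$ and $H$. Removing the closed set
$f^{-1}f(X\setm(G\cup H))$ makes both $\pi$-saturated. Thus $\widetilde X$ is
Hausdorff, and $f(X)$ is weakly convex.

\end{document}
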